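\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\cB{\mathcal B}\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\cV{\mathcal V}\def\cW{\mathcal W}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\fC{\mathfrak C}\def\fh{\mathfrak h}
\def\F{\mathbb F}\def\G{\mathbb G}\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\oF{\overline{\mathbb F}_p}
\def\vf{\mathbf f}\def\one{\mathbf 1}
\def\fl#1{\left\lfloor#1\right\rfloor}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Polynomial systems over finitely generated groups]
{Polynomial systems with elements of finitely generated groups: sharp bounds in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

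\begin{abstract}
We bound the number of solutions of $k$ polynomial equations in $s$ variables taken from a $W$-element subset of a finitely generated multiplicative group. Bhakta, Ostafe and Shparlinski (2026) treated non-degenerate diagonal systems of degrees $1,\ldots,k$ in characteristic zero. We sharpen their exponent to one that is attained by every such system, and we allow arbitrary degrees, non-diagonal equations and arbitrary characteristic. In characteristic $p$ the optimal bound for non-degenerate systems is $W^h(\log W)^\rho$, where $s=h(k+1)+\rho$ and $0\le\rho\le k$. It is uniform in the coefficients and in $p$. We also determine the exact exponent of $W$ for every polynomial system in characteristic $p$, with no non-degeneracy condition. It is rational, but need not be an integer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Set-up}
Let $K$ be an algebraically closed field of characteristic $p\ge0$. Enlarging $K$ if necessary, we assume that $K\ne\oF$. Let $\Gamma\subseteq K^*$ be a finitely generated group of rank $r$ containing exactly $\tau$ roots of unity, and let $\cW\subseteq\Gamma$ have finite cardinality $W\ge2$. For non-constant $f_1,\ldots,f_k\in K[X_1,\ldots,X_s]$ of degree at most $D$, let $M_\vf(\cW)$ be the number of $w\in\cW^s$ with
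\begin{equation}\label{eq:sys}
f_1(w)=\ldots=f_k(w)=0.
\end{equation}
The system is \emph{diagonal} if it has the form
\begin{equation}\label{eq:diag}
a_{j,1}w_1^{d_j}+\ldots+a_{j,s}w_s^{d_j}=a_{j,0},\qquad j=1,\ldots,k.
\end{equation}

Following work on $k=1$ in~\cite{BGKS} and on $k=2$ in~\cite{MOS}, Bhakta, Ostafe and Shparlinski~\cite[Theorem~1.1]{BOS} considered~\eqref{eq:diag} with $p=0$ and $d_j=j$. They assumed that, for $1\le I\le k$, the first $I$ left-hand sides have no common zero with exactly $I$ non-zero coordinates, and proved that
\begin{equation}\label{eq:BOS}
M_\vf(\cW)\ll W^{\fl{(s-m)/(k+1)}}.
\end{equation}
Here $m$ is the least $j$ with $a_{j,0}\ne0$, and $m=0$ if there is none. Our aim is to find the true exponent for each individual system, and to remove the hypotheses.

In characteristic zero, Laurent's theorem~\cite{Lau} and its uniform versions reduce such questions to finding the largest torus coset on the variety. This principle is known; Harrison, Mudgal and Schmidt~\cite{HMS} develop it for complex sets of small doubling. What we add for $p=0$ is a short computation of the dimension of that coset.

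Most of our work concerns $p>0$, where both this principle and~\eqref{eq:BOS} fail. For instance, $w_1+w_2=1$ has $\gg W$ solutions when $\cW$ consists of the elements $t^{p^n}$ and $(1-t)^{p^n}$, $n\le N$, with $t$ transcendental. The set of all solutions in $\Gamma^s$ has been described by Hrushovski~\cite{Hru}, Moosa and Scanlon~\cite{MS}, and Derksen and Masser~\cite{DM}. For linear equations in two variables, Koymans and Pagano~\cite{KP} obtained bounds independent of $p$. We know of no earlier sharp bound, for general systems, on the number of solutions that can lie in a product set $\cW^s$.

\subsection{Non-degenerate systems}
The \emph{support} of a vector is the set of indices of its non-zero coordinates. The \emph{leading form} of a polynomial is its homogeneous part of top degree. We call~\eqref{eq:sys} \emph{non-degenerate} if every non-zero common zero of the leading forms of $f_1,\ldots,f_k$ has support of size at least $k+1$. This is weaker than the condition of~\cite{BOS}. For $s\le k$ such a system has $O(1)$ solutions, so we suppose that $s>k$ and write
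\[
s=h(k+1)+\rho,\qquad 0\le\rho\le k.
\]
Let $\mu$ be the least size of the support of a solution of~\eqref{eq:sys} in $K^s$. By Lemma~\ref{lem:support} below, $\mu\le k$.

\begin{thm}\label{thm:main}
For every non-degenerate system~\eqref{eq:sys} we have
\[
M_\vf(\cW)\ll
\begin{cases}
W^{\fl{(s-\mu)/(k+1)}},&\text{if } p=0,\\
\tau^s\,W^h(\log W)^\rho,&\text{if } p>0.
\end{cases}
\]
The implied constant is at most $C^{r+1}$, where $C$ depends only on $s$ and $D$.
\end{thm}

Under the hypotheses of~\eqref{eq:BOS} we have $\mu\ge m$, since a solution with support of size $I<m$ would be a non-zero common zero of the first $I$ left-hand sides. Hence Theorem~\ref{thm:main} contains~\eqref{eq:BOS}, and it saves a factor $W$ whenever $m\le\rho<\mu$. For example, take $a_{j,i}=1$ for $i\ge1$ and right-hand side $(1,0,\ldots,0)$. Then $m=1$, while $\mu=k$, because the $k$th elementary symmetric function of any solution equals $1/k!$.

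For $p>0$ some dependence on $\tau$ is necessary, as $\cW=\F_q^*$ shows.

We say that a system has \emph{exact order} $G(W)$ if $M_\vf(\cW)/G(W)$ is bounded above for each $\Gamma$, and is bounded away from zero on arbitrarily large subsets $\cW$ of some $\Gamma$.

\begin{thm}\label{thm:exact}
Consider any non-degenerate diagonal system~\eqref{eq:diag}.
\begin{itemize}
\item[(i)] If $p=0$, its exact order is $W^{\fl{(s-\mu)/(k+1)}}$.
\item[(ii)] If $p>0$ and the coefficients lie in $\oF$, its exact order is $W^h(\log W)^\beta$, where the integer $\beta$ is given by~\eqref{eq:beta} and satisfies $\min\{h-1,\rho\}\le\beta\le\rho$. In particular, $\beta=\rho$ if $s\ge(k+1)^2$.
\end{itemize}
\end{thm}

In Section~\ref{sec:tight} we give systems with $\beta=\rho$ for all $s>k$ and all $p>0$. So the dependence on $W$ in Theorem~\ref{thm:main} is optimal throughout.

\subsection{Arbitrary systems}
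Now let~\eqref{eq:sys} be any system with a solution in the torus $\T=(K^*)^s$, and let $Z\subseteq K^s$ be its set of solutions. We multiply vectors coordinatewise. By a \emph{curve} we mean an irreducible closed curve in $\T$. For an irreducible $V\subseteq\T$, let $\sigma(V)$ be the set of indices of the coordinates that are non-constant on $V$.

A \emph{family} in $Z$ consists of a point $x\in\T$, a subtorus $H$ and curves $C_1,\ldots,C_t$, $t\ge0$, with
\[
xHC_1\cdots C_t\subseteq Z.
\]
A vector $\theta\in\R_{\ge0}^s$ \emph{covers} the family if
\begin{equation}\label{eq:cover}
\sum_{i\in\sigma(V)}\theta_i\ge\dim V
\end{equation}
whenever $V$ is one of the $C_l$ or a subtorus of $H$. The \emph{value} of the family is the minimum of $\theta_1+\ldots+\theta_s$ over its covers. For $p>0$, let $\alpha$ be the largest value of a family in $Z$ whose curves are defined over $\oF$. For given $s$ only finitely many linear programs arise, so $\alpha$ exists and is rational.

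\begin{thm}\label{thm:all}
Let $p>0$. For every $\Gamma$ we have $M_\vf(\cW)\le c_1W^\alpha(\log W)^{c_2}$, with $c_1,c_2$ depending only on $\vf$ and $\Gamma$. If the coefficients lie in $\oF$, then, with an implied constant as in Theorem~\ref{thm:main},
\[
M_\vf(\cW)\ll\tau^sW^\alpha(\log W)^{Q},\qquad Q=\binom{s+D}{s}.
\]
Conversely, for every system there are $\Gamma$, $c_3>0$ and arbitrarily large $\cW\subseteq\Gamma$ with $M_\vf(\cW)\ge c_3W^\alpha$.
\end{thm}

For $p=0$ the exponent is the dimension of a coset, and so is an integer. In Section~\ref{sec:tight} we exhibit three quadrics with $\alpha=3/2$.

Finally, \cite[Section~7.2]{BOS} asks about paucity, for $k\ge3$, in the degenerate system
\begin{equation}\label{eq:sym}
w_1^{d_j}+\ldots+w_s^{d_j}=w_{s+1}^{d_j}+\ldots+w_{2s}^{d_j},\qquad j=1,\ldots,k,
\end{equation}
with arbitrary $1\le d_1<\ldots<d_k\le D$. Let $J(\cW)$ count its solutions in $\cW^{2s}$ whose two halves are not permutations of each other. The coset principle gives a quick answer.

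\begin{thm}\label{thm:paucity}
Let $p=0$ and $s\ge2$. If $\gcd(d_1,\ldots,d_k)=1$ and some $d_j$ is even, then $J(\cW)\ll W^{s-1}$. Otherwise $J(\cW)\gg W^s$ for arbitrarily large subsets $\cW$ of a suitable $\Gamma$.
\end{thm}

\subsection{Notation}
Except in the constructions of lower bounds, the constants implied by $\ll$ and $O$ have the form $C^{r+1}$ with $C=C(s,D)$. We write $[s]=\{1,\ldots,s\}$, $x^\lambda=\prod_i x_i^{\lambda_i}$ for $x\in\T$, $t^\omega=(t^{\omega_1},\ldots,t^{\omega_s})$ for $t\in K^*$, and $\ell(N)=\log_2(2N)$. For a finite non-empty $\cX\subseteq\T$, let $\pi_i\cX$ be the set of $i$th coordinates of its points, and put
\[
N_i(\cX)=\sharp\,\pi_i\cX,\qquad N_B(\cX)=\min_{i\in B}N_i(\cX).
\]

\section{Preliminaries}

\subsection{Varieties and cosets}
We use B\'ezout's inequality in the following form; see~\cite[Sections~8.4 and~12.3]{Ful}. Polynomials of degree at most $D$ in $s$ variables define a variety with at most $D^s$ irreducible components. If their coefficients lie in a field $E$, then an isolated zero generates an extension of $E$ of degree at most $D^s$.

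\begin{lem}\label{lem:support}
Let~\eqref{eq:sys} be non-degenerate, and let $S\subseteq[s]$ with $\sharp\,S\ge k$. The solutions supported in $S$ form a non-empty variety of pure dimension $\sharp\,S-k$. If $\sharp\,S>k$, then each component has points with support exactly $S$.
\end{lem}

\begin{proof}
Give arbitrary values to all but $k$ of the variables. The resulting $k$ equations, homogenised to their original degrees, have a zero in $\mathbb P^k$ and none at infinity. So they have a finite non-empty set of affine zeros. This gives the dimension, and no component has codimension above $k$. For the last assertion, compare $S$ with the sets $S\setminus\{i\}$.
\end{proof}

A set $R\subseteq[s]$ \emph{controls} a subtorus $H$ if the projection $H\to(K^*)^R$ has finite kernel. A minimal such set is a \emph{basis} of $H$. For a lattice $\Lambda\subseteq\Z^s$, let $H_\Lambda$ be the identity component of $\{u\in\T:u^\lambda=1\text{ for all }\lambda\in\Lambda\}$. Then $R$ controls $H_\Lambda$ if and only if $\Lambda+\Z^R$ has finite index in $\Z^s$, and for a basis this sum is direct.

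We fix an integer $\delta=\delta(s,D)\ge1$ such that $\delta\Z^s$ lies in every finite index subgroup of $\Z^s$ generated by vectors from $[-D,D]^s$.

\begin{lem}\label{lem:cosets}
If $p=0$, then $Z\cap\Gamma^s$ is covered by $O(1)$ cosets $xH\subseteq Z$ of subtori. A point of such a coset is determined, up to $O(1)$ choices, by its coordinates in any set controlling $H$.
\end{lem}

\begin{proof}
This is standard. By~\cite[Theorem~6.2]{AV}, an equation $a_1g_1+\ldots+a_ng_n=1$ has at most $(8n)^{4n^4(n+\varrho+1)}$ solutions without vanishing subsums in a subgroup of $(K^*)^n$ of rank $\varrho$. We may assume the $f_j$ linearly independent, so that $k\ll1$. For a solution $x$, split the terms of each $f_j(x)$ into minimal vanishing subsums, and fix one of the $O(1)$ splittings. Let $\Lambda$ be generated by the differences of exponents within subsums. Then $(x^\lambda)_{\lambda\in\Lambda}$ takes $O(1)$ values. Each value defines $O(1)$ cosets of $H_\Lambda$, all contained in $Z$. The last assertion follows from the choice of $\delta$.
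\end{proof}

\subsection{Blocks and packings}
By a \emph{space} we mean a subspace $\cF$ of the $Q$-dimensional $K$-space of polynomials of degree at most $D$. Let $Z(\cF)\subseteq K^s$ be its zero set, and let $Z^\infty(\cF)$ be the cone of common zeros of the leading forms of its non-zero elements. Put $u^*\cF=\{f(uX):f\in\cF\}$.

Fix an ordering of the monomials, and write the reduced echelon basis of $\cF$ as
\[
X^\kappa+\sum_\nu a_{\kappa\nu}X^\nu,
\]
where $\kappa$ runs over the pivots and $\nu$ over the other exponents. Let $\Lambda(\cF)$ be generated by the $\nu-\kappa$ with $a_{\kappa\nu}\ne0$. By uniqueness of this basis, $\Lambda(\cF)$ is the smallest lattice $\Lambda$ such that $\cF$ is spanned by polynomials each having its exponents in one coset of $\Lambda$. For $u\in\T$, the echelon coefficients of $u^*\cF$ are $a_{\kappa\nu}u^{\nu-\kappa}$. Thus $H(\cF)=H_{\Lambda(\cF)}$ preserves $\cF$, $Z(\cF)$ and $Z^\infty(\cF)$.

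A \emph{block} of $\cF$ is the support of a non-zero point of $Z^\infty(\cF)$. A \emph{packing} of $\cF$ is a possibly empty set $\cB$ of pairwise disjoint blocks. If $\cF\subseteq\cG$, then blocks of $\cG$ are blocks of $\cF$. We put
\[
\Phi(\cB,\cX)=\prod_{B\in\cB}N_B(\cX)\prod_{i\notin\bigcup\cB}\ell(N_i(\cX)).
\]
A curve $C$ \emph{links} $\cG$ to $\cF$ if $u^*\cF\subseteq\cG$ for all $u\in C$. In that case $C\cdot Z(\cG)\subseteq Z(\cF)$.

\begin{lem}\label{lem:exchange}
If $C$ links $\cG$ to $\cF$, then there is a non-empty $T\subseteq\sigma(C)$ with the following properties.
\begin{itemize}
\item[(a)] If a block $B$ of $\cG$ meets $T$, then $B\cap T$ is a block of $\cF$.
\item[(b)] For finite sets $\varnothing\ne\cY\subseteq\cX\subseteq\T$ with $\cY\subseteq Z(\cG)$, there are a block $A\subseteq T$ of $\cF$ and an index $j\in T$ with
\[
N_j(\cX)\le N_A(\cX)\qquad\text{and}\qquad\prod_{i\in T}\ell(N_i(\cY))\ll N_j(\cY).
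\]
\end{itemize}
\end{lem}

\begin{proof}
Take a place of $C$ at which some coordinate has a pole. In a local parameter $t$ the coordinate vector is $u=t^{-e}(v+O(t))$, with $e>0$ and $v\ne0$. The support $T$ of $v$ lies in $\sigma(C)$. Let $f\in\cF$ have leading form $g$. Then $f(uw)=0$ for $w\in Z(\cG)$, and $g(uw)=0$ for $w\in Z^\infty(\cG)$. In both cases the coefficient of $t^{-e\deg f}$ is $g(vw)$. Hence
\[
v\cdot\bigl(Z(\cG)\cup Z^\infty(\cG)\bigr)\subseteq Z^\infty(\cF),
\]
which proves~(a).

For~(b), list $T$ as $j_1,j_2,\ldots$ in non-decreasing order of $N_j(\cX)$. The cone $Z_T$ of points of $Z^\infty(\cF)$ supported in $T$ contains $v\cY$. Let $a\ge1$ be least such that the origin is the only point of $Z_T$ whose coordinates $j_1,\ldots,j_a$ vanish. By minimality there is a block $A\subseteq\{j_a,j_{a+1},\ldots\}$. The fibres of the projection of $Z_T$ to the coordinates $j_1,\ldots,j_a$ have no points at infinity, so each has at most $D^s$ points. Choose $j\in\{j_1,\ldots,j_a\}$ with $N_j(\cY)$ largest. Then $N_j(\cX)\le N_A(\cX)$, and $N_i(\cY)\le D^sN_j(\cY)^s$ for all $i\in T$. This proves~(b).
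\end{proof}

A packing of $\cF$ is \emph{adapted} if its union controls $H(\cF)$, and $u_i=u_j$ for all $u\in H(\cF)$ whenever $i,j$ lie in the same member. Any set meeting all members of an adapted packing controls $H(\cF)$.

\begin{lem}\label{lem:adapted}
Let $\cY\subseteq Z(\cF)\cap\T$ be finite and non-empty. For every packing $\cB$ of $\cF$ there is an adapted packing $\cB'$ with $\Phi(\cB,\cY)\ll\Phi(\cB',\cY)$.
\end{lem}

\begin{proof}
If $\bigcup\cB$ does not control $H(\cF)$, then some one-dimensional subtorus $C\subseteq H(\cF)$ has $\sigma(C)$ disjoint from $\bigcup\cB$. It links $\cF$ to itself. Lemma~\ref{lem:exchange}(b), with $\cX=\cY$, gives a new block $A$ with $\Phi(\cB,\cY)\ll\Phi(\cB\cup\{A\},\cY)$. Also, replacing a member by a minimal block inside it does not decrease $\Phi$. After alternating these operations at most $s$ times, we reach a packing of minimal blocks whose union controls $H(\cF)$.

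Let $w\in Z^\infty(\cF)$ have support $B$, and let $t^\omega$ be a one-parameter subgroup of $H(\cF)$. Rescaling $t^\omega w$ and setting $t=0$ shows that the subset of $B$ on which $\omega$ is smallest is a block. So $\omega$ is constant on minimal blocks, and the packing is adapted.
\end{proof}

\subsection{Frobenius descent}
In the rest of this section $p>0$. Let $F\subseteq K$ be an infinite finitely generated field containing $\Gamma$, and put $F_n=F^{p^n}$. A space is \emph{defined over} a subfield if its echelon coefficients lie there. Suppose that $\cF$ is defined over $F$.

For $x\in(F^*)^s$, let $\cF_n(x)$ be the smallest space $\cG\supseteq\cF$ such that $x^*\cG$ is defined over $F_n$. It is obtained by the splitting used in~\cite{Der,DM}. Namely, for each $f\in\cF$ with coefficients in $F$, expand $f(xX)$ in a basis of $F$ over $F_n$; the resulting components span $x^*\cF_n(x)$. It follows that $\cF_n(x)$ is defined over $F$, increases with $n$, and depends only on $x$ modulo $(F_n^*)^s$. Moreover,
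\[
\Lambda(\cF_n(x))\subseteq\Lambda(\cF),\qquad\text{and}\qquad x\in Z(\cF)\ \Longrightarrow\ x\in Z(\cF_n(x)).
\]
The \emph{level} $n(x)\le\infty$ is the supremum of the $n$ with $\cF_n(x)=\cF$. Thus
\begin{equation}\label{eq:level}
n(x)\ge n\quad\Longleftrightarrow\quad a_{\kappa\nu}x^{\nu-\kappa}\in F_n\ \text{ for all }\kappa,\nu.
\end{equation}
We fix an integer $c=c(s,D)\ge\delta$ with $2^c>D^s$.

\begin{lem}\label{lem:curve}
Let $x,z\in(F^*)^s$ with $n(x)=n<\infty$ and $n(z)\ge n+c$. Then some curve $C$ with $\sigma(C)\subseteq\{j:x_j/z_j\notin F_{n+c}\}$ links $\cF_{n+c}(x)$ to $\cF$.
\end{lem}

\begin{proof}
Let $U$ be the set of $u\in K^s$ such that $u^*z^*\cF\subseteq x^*\cF_{n+c}(x)$, and $u_j=x_j/z_j$ whenever $x_j/z_j\in F_{n+c}$. It contains $x/z$, and is given by equations of degree at most $D$ over $F_{n+c}$. If $x/z$ were isolated, it would generate a purely inseparable extension of $F_{n+c}$ of degree at most $D^s<p^c$. Its coordinates would then lie in $F_{n+1}$, and~\eqref{eq:level} would give $n(x)\ge n+1$. Hence $U\cap\T$ contains a curve $C'$, and we take $C=(z/x)C'$.
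\end{proof}

The next lemma makes our constants independent of $p$. The idea of applying B\'ezout's inequality to rank conditions in the space of exponents comes from the characteristic zero work of Evertse and Zannier~\cite{EZ}, who build on earlier work of Zannier.

\begin{lem}\label{lem:few}
For each $n$, there are $O(1)$ distinct spaces $\cF_{n+c}(x)$ with $x\in\Gamma^s$ and $n(x)\ge n$.
\end{lem}

\begin{proof}
If $\cG=\cF_{n+1}(x)$, then $x$ has level at least $n+1$ for $\cG$, and $\cF_{n+2}(x)=\cG_{n+2}(x)$. By iteration it suffices to count the spaces $\cF_{n+1}(x)$.

After translating by one of the points $x$, we may assume that $\cF$ is defined over $E=F_n$. Then $x^\lambda\in\Gamma\cap E$ for all $\lambda\in\Lambda(\cF)$, by~\eqref{eq:level}. Let $\bar\nu$ be a fixed representative of the class of $\nu$ modulo $\Lambda(\cF)$. The diagonal map $g:X^\nu\mapsto x^{\nu-\bar\nu}X^\nu$ satisfies $g\cG=x^*\cG$ whenever $\Lambda(\cG)\subseteq\Lambda(\cF)$. So it is enough to prove the following claim.

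\emph{Let $0\ne V\subseteq E^Q$ be a subspace and $G=(\Gamma\cap E)^Q$. For $g\in G$, let $V_g\supseteq V$ be the smallest subspace with $gV_g$ defined over $E^p$. Then there are $O(1)$ distinct $V_g$.}

Let $g_1,\ldots,g_e$ generate $G$, where $e\le(r+1)Q$. Let $\partial$ run over a basis of the derivations of $E$; their common kernel is $E^p$. The echelon basis shows that a subspace is defined over $E^p$ if and only if it is stable under all $\partial$. Hence, for $g=\prod g_l^{\xi_l}$, the space $V_g$ is the smallest one containing $V$ and stable under all the operators
\[
\nabla_{\partial,\xi}=\partial+\operatorname{diag}\bigl(\Omega_{\partial,\nu}(\xi)\bigr)_\nu,\qquad \Omega_{\partial,\nu}(\xi)=\sum_{l}\xi_l\,\frac{\partial g_{l,\nu}}{g_{l,\nu}}.
\]
It depends only on $\xi\in\F_p^e$, and we denote it by $V_\xi$. It is spanned by the images of a fixed basis of $V$ under words of length at most $Q-1$ in these operators. Let $\mathsf A(\xi)$ be the matrix whose rows are the images under words of length at most $Q$. Its entries are polynomials in $\xi$ of degree at most $Q$. For $t<Q$, expand its minors of size $t+1$ in a basis of $E$ over $\F_p$. We obtain polynomials over $\F_p$ of degree at most $Q^2$, which define a scheme $\Sigma_t$ with at most $Q^{2e}$ irreducible components.

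Suppose that $\dim V_\xi=t$, and let $a_{\kappa\nu}$ now be the echelon coefficients of $V_\xi$. Stability means that
\begin{equation}\label{eq:stable}
\partial a_{\kappa\nu}=\bigl(\Omega_{\partial,\kappa}(\xi)-\Omega_{\partial,\nu}(\xi)\bigr)a_{\kappa\nu}.
\end{equation}
Let $\fh$ consist of the $\eta\in\F_p^e$ with $\Omega_{\partial,\kappa}(\eta)=\Omega_{\partial,\nu}(\eta)$ for all $\partial$ whenever $a_{\kappa\nu}\ne0$. Adding to $\xi$ a combination of elements of $\fh$, even with indeterminate coefficients, preserves~\eqref{eq:stable}. Hence the affine linear variety $\xi+\fh$ lies in $\Sigma_t$, and $V_{\xi+\eta}\subseteq V_\xi$ for $\eta\in\fh$.

Conversely, let $\eta\in\F_p^e$ be tangent to $\Sigma_t$ at $\xi$. Over $E[\varepsilon]/(\varepsilon^2)$, all minors of $\mathsf A(\xi+\varepsilon\eta)$ of size $t+1$ vanish. Some minor of size $t$, formed from the pivot columns and from words of length at most $Q-1$, is invertible. These $t$ rows therefore form a basis of the row module, which is consequently stable under all $\nabla_{\partial,\xi+\varepsilon\eta}$. Its echelon coefficients $a_{\kappa\nu}+\varepsilon a'_{\kappa\nu}$ satisfy~\eqref{eq:stable} with $\xi+\varepsilon\eta$ in place of $\xi$. When $a_{\kappa\nu}\ne0$ this gives
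\[
\partial(a'_{\kappa\nu}/a_{\kappa\nu})=\partial\gamma/\gamma,\qquad\gamma=\prod_l(g_{l,\kappa}/g_{l,\nu})^{\eta_l},
\]
where the $\eta_l$ are lifted to integers. By linearity this holds for every derivation of $E$. If $\gamma\notin E^p$, then $\gamma$ belongs to a $p$-basis, so some derivation has $\partial\gamma=1$ and $\partial^p=0$. We would get $\partial^{p-1}(1/\gamma)=0$, which is false. Thus $\gamma\in E^p$, and so $\eta\in\fh$.

It follows that $\xi+\fh$ is an irreducible component of $\Sigma_t$. If $\xi'$ also has $\dim V_{\xi'}=t$ and gives the same component, then $V_{\xi'}\subseteq V_\xi$, and so the two are equal. Hence there are at most $Q^{2e+1}$ spaces $V_\xi$.
\end{proof}

\subsection{Decomposition into cells}\label{sec:cells}
Let $\cX\subseteq Z(\cF)\cap\Gamma^s$ be finite and non-empty. Our three estimates for $\sharp\,\cX$, Propositions~\ref{prop:packing}, \ref{prop:cone} and~\ref{prop:family}, are monotone in the $N_i(\cX)$. They are also invariant under translations $(\cX,\cF)\mapsto(y^{-1}\cX,y^*\cF)$.

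Splitting $\cX$ into $\tau^s$ parts and translating each, we make $\Gamma$ torsion-free. We then replace $\Gamma$ by $\{\gamma\in F^*:\gamma^{p^n}\in\Gamma\text{ for some }n\}$. This group is again free abelian of rank $r$, because $F^*$ has no $p$-torsion and is free abelian modulo its finite torsion subgroup. So, at the cost of one factor $\tau^s$, we assume here and in those three propositions that
\begin{equation}\label{eq:standard}
\Gamma\cong\Z^r,\qquad\Gamma\cap F_n=\Gamma_n:=\Gamma^{p^n},\qquad\cF\text{ is defined over }F.
\end{equation}
We set $\Gamma_n=\Gamma$ for $n<0$.

Each proposition is proved by induction on $\codim\cF=Q-\dim\cF$. Codimension zero is vacuous, since then $Z(\cF)=\varnothing$. The inductive step always begins as follows. We split $\cX$ into classes modulo $(\Gamma^\delta)^s$ and translate each by one of its points of maximal level. So we may assume that
\[
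\one=(1,\ldots,1)\in\cX\subseteq(\Gamma^\delta)^s,\qquad n(x)\le n(\one)\quad\text{for }x\in\cX.
\]
Put $\Lambda=\Lambda(\cF)$ and $H=H(\cF)$. By~\eqref{eq:level},
\begin{equation}\label{eq:close}
x^\lambda\in\Gamma_n\qquad\text{for }x\in\cX,\ \lambda\in\Lambda,\ n\le n(x).
\end{equation}
The points of $\cX$ are of three kinds.
\begin{itemize}
\item[(1)] $n(x)=\infty$. Then $x^\lambda=1$ for all $\lambda\in\Lambda$, so $x$ is determined by its coordinates in any set controlling $H$.
\item[(2)] $n(\one)-c<n(x)<\infty$. By Lemma~\ref{lem:few}, these points lie in $O(1)$ sets $Z(\cG)$ with $\cG\supsetneq\cF$ and $\Lambda(\cG)\subseteq\Lambda$. The inductive hypothesis applies to them directly, and we do not mention them again.
\item[(3)] $n(x)<\infty$ and $n(x)+c\le n(\one)$. We put two such points in the same \emph{cell} if they have the same level $n$ and are congruent modulo $(\Gamma_{n+c}^\delta)^s$.
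\end{itemize}

For a cell $\cY$ of level $n$, the space $\cF_\cY=\cF_{n+c}(x)$ does not depend on $x\in\cY$. We have $\cF_\cY\supsetneq\cF$, $\cY\subseteq Z(\cF_\cY)$ and $H(\cF_\cY)\supseteq H$. For $R\subseteq[s]$ put $\cY_R=\prod_{i\in R}\pi_i\cY$.

Let $I$ be a basis of $H$. With $\mathbf e_j$ the standard basis of $\Z^s$, write $\delta\mathbf e_j=\lambda_j+\sum_{i\in I}b_{ji}\mathbf e_i$, where $\lambda_j\in\Lambda$ and $b_{ji}\in\Z$. For $w\in(\Gamma^\delta)^s$ define $z^I(w)\in\Gamma^s$ by
\[
z^I_j(w)=\prod_{i\in I}\bigl(w_i^{1/\delta}\bigr)^{b_{ji}}.
\]
This point lies in $H$, depends only on the $w_i$ with $i\in I$, and agrees with $w$ in those coordinates. For $x\in\cY$ we have $(x_j/z^I_j(x))^\delta=x^{\lambda_j}\in\Gamma_n$ by~\eqref{eq:close}. Since $c\ge\delta$, it follows that
\[
w_j/z^I_j(w)\in\Gamma_{n-c}\qquad\text{for }w\in\cY_{[s]},
\]
and the class of this ratio modulo $\Gamma_{n+c}$ is independent of $w$. Let $\Delta(\cY,I)$ be the set of $j$ for which the class is non-trivial. It is disjoint from $I$. As $z^I(x)$ has the same level as $\one$, Lemma~\ref{lem:curve} shows that
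\begin{equation}\label{eq:link}
\text{some curve $C$ with $\sigma(C)\subseteq\Delta(\cY,I)$ links $\cF_\cY$ to $\cF$.}
\end{equation}

To sum over cells we use a form of the heavy and light edges of Sleator and Tarjan~\cite{ST}. Given a finite non-empty $\cV\subseteq\Gamma$, call $n$ \emph{$\cV$-light at} $\gamma\in\Gamma$ if $\gamma\Gamma_{n-c}$ meets $\cV$ and
\[
\sharp\,(\cV\cap\gamma\Gamma_{n+c})\le\tfrac12\,\sharp\,(\cV\cap\gamma\Gamma_{n-c}).
\]
This depends only on $\gamma$ modulo $\Gamma_{n+c}$. Two disjoint subsets of a set cannot both contain more than half of it, so we have:
\begin{itemize}
\item[(L)] If $\gamma\Gamma_{n-c}$ meets $\cV$ and $\gamma/\gamma'\in\Gamma_{n-c}\setminus\Gamma_{n+c}$, then $n$ is $\cV$-light at $\gamma$ or at $\gamma'$.
\end{itemize}

\begin{lem}\label{lem:sum}
Let $\fC$ be a non-empty set of cells, and let $R$ control $H(\cF_\cY)$ for all $\cY\in\fC$. Suppose that, for each $w\in\Gamma^R$, the cells $\cY\in\fC$ with $w\in\cY_R$ have at most $L$ different levels. Then
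\[
\sum_{\cY\in\fC}\prod_{i\in R}N_i(\cY)\ll L\prod_{i\in R}N_i\Bigl(\bigcup\fC\Bigr).
\]
One can take
\begin{itemize}
\item[(a)] $L=2c$, if $R$ contains a basis $I$ of $H$ and an index $j$ that lies in $\Delta(\cY,I)$ for all $\cY\in\fC$;
\item[(b)] $L=2c\,\ell(\sharp\,\cV)$, if there is a function $\psi$ such that the level of each $\cY\in\fC$ is $\cV$-light at $\psi(w)$ for all $w\in\cY_R$.
\end{itemize}
\end{lem}

\begin{proof}
The sum counts pairs $(\cY,w)$ with $w\in\cY_R$. So we must show that $w$ and the level $n$ leave $O(1)$ choices for $\cY$. By Lemma~\ref{lem:few} we may also fix $\cG=\cF_\cY$. If $x,x'$ lie in two such cells, then $x^*\cG$ and $(x')^*\cG$ are defined over $F_{n+c}$. Hence $(x/x')^\lambda\in\Gamma_{n+c}$ for all $\lambda\in\Lambda(\cG)+\Z^R$, and this lattice contains $\delta\Z^s$. That leaves at most $\delta^{2rs}$ classes modulo $(\Gamma_{n+c}^\delta)^s$.

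In~(a), $w$ determines the element $w_j/z^I_j(w)$, which lies in $\Gamma_{n-c}\setminus\Gamma_{n+c}$ for at most $2c$ values of $n$. In~(b), the number $\sharp\,(\cV\cap\psi(w)\Gamma_{n-c})$ is non-increasing in $n$. If $n$ is light, this number is positive and at least halves when $n$ increases by $2c$. So each residue class modulo $2c$ contains at most $\ell(\sharp\,\cV)$ light levels.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The case $p=0$}
By Lemma~\ref{lem:cosets}, it suffices to show that a coset $xH\subseteq Z$ of dimension $d\ge1$ satisfies $d(k+1)+\mu\le s$. Let $e_1,\ldots,e_s\in\Z^d$ be the coordinate characters of $H$. The convex hull $P$ of $0,e_1,\ldots,e_s$ has dimension $d$, and so has at least $d+1$ vertices. For a vertex $e$ put $B_e=\{i:e_i=e\}$. Let $x^{(e)}$ be obtained from $x$ by replacing the coordinates outside $B_e$ by zero.

Choose an integral linear form $\varphi$ whose maximum on $P$ is attained only at $e$. The point $(x_it^{\varphi(e_i)})_i$ solves~\eqref{eq:sys} for all $t\in K^*$. If $e\ne0$, then $\varphi(e)>0$, and the coefficient of $t^{\varphi(e)\deg f_j}$ shows that the leading form of $f_j$ vanishes at $x^{(e)}$. Hence $\sharp\,B_e\ge k+1$. If $e=0$, the constant terms show that $x^{(e)}$ solves~\eqref{eq:sys}, so $\sharp\,B_e\ge\mu$. The sets $B_e$ are disjoint and $\mu\le k$, so $s\ge d(k+1)+\mu$.

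\subsection{The case $p>0$}
We prove a stronger statement, which needs no non-degeneracy and allows the variables to range over sets of different sizes.

\begin{prop}\label{prop:packing}
Assume~\eqref{eq:standard}. For every finite non-empty $\cX\subseteq Z(\cF)\cap\Gamma^s$ there is a packing $\cB$ of $\cF$ with $\sharp\,\cX\ll\Phi(\cB,\cX)$.
\end{prop}

To deduce the theorem, let $\cF$ be spanned by $f_1,\ldots,f_k$. Every block has at least $k+1$ elements. So a packing has $t\le h$ members, and
\[
\Phi(\cB,\cX)\le W^t\ell(W)^{s-t(k+1)}\ll W^h(\log W)^\rho.
\]

\begin{proof}[Proof of Proposition~\ref{prop:packing}]
We follow Section~\ref{sec:cells} and abbreviate $N_i=N_i(\cX)$, $N_B=N_B(\cX)$. An adapted packing $\cB$ of $\cF$ exists by Lemma~\ref{lem:adapted}, and there are at most $\prod_{B\in\cB}N_B$ points of kind~(1).

Let $\cY$ be a cell. By induction and Lemma~\ref{lem:adapted}, $\sharp\,\cY\ll\Phi(\cB,\cY)$ for an adapted packing $\cB$ of $\cF_\cY$. In each $B\in\cB$ choose $i(B)$ with $N_{i(B)}=N_B$. The set $R$ of these indices controls $H(\cF_\cY)$, so it contains a basis $I$ of $H$. From~\eqref{eq:link} and Lemma~\ref{lem:exchange} we get a set $T\subseteq\Delta(\cY,I)$.

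There are $O(1)$ possibilities for $\cB,R,I,T$ and for the further indices and subsets of $[s]$ chosen below. It therefore suffices to bound $\sum\sharp\,\cY$ over cells that share all these data.

\emph{Case 1: $T$ meets no member of $\cB$.} Take $A$ and $j$ from Lemma~\ref{lem:exchange}(b). Then
\[
\sharp\,\cY\ll\prod_{i\in R\cup\{j\}}N_i(\cY)\prod_{i\notin T\cup\bigcup\cB}\ell(N_i).
\]
Since $N_j\le N_A$, Lemma~\ref{lem:sum}(a) gives $\sum\sharp\,\cY\ll\Phi(\cB\cup\{A\},\cX)$.

Otherwise $T$ meets some $B\in\cB$. Put $i=i(B)$ and choose $j\in B\cap T$ with $N_j=N_{B\cap T}$. By Lemma~\ref{lem:exchange}(a), replacing $B$ by $B\cap T$ gives a packing $\cB'$ of $\cF$. For $t\in\{i,j\}$, the set $R_t=(R\setminus\{i\})\cup\{t\}$ controls $H(\cF_\cY)$, and
\[
\sharp\,\cY\ll\prod_{l\in R_t}N_l(\cY)\prod_{l\notin\bigcup\cB}\ell(N_l).
\]

\emph{Case 2: $i\notin I$.} Then $R_j\supseteq I\cup\{j\}$, and Lemma~\ref{lem:sum}(a) gives $\sum\sharp\,\cY\ll\Phi(\cB',\cX)$.

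\emph{Case 3: $i\in I$.} Since $\cB$ is adapted and $z^I(w)\in H\subseteq H(\cF_\cY)$, we have $z^I_j(w)=w_i$. Hence $w_j/w_i\in\Gamma_{n-c}\setminus\Gamma_{n+c}$ for $w\in\cY_{[s]}$, where $n$ is the level of $\cY$. Take $\cV=\pi_i\cX$. By~(L), there is $t\in\{i,j\}$, depending only on $\cY$, such that $n$ is $\cV$-light at $w_t$. Lemma~\ref{lem:sum}(b), applied to $R_t$, gives
\[
\sum\sharp\,\cY\ll\ell(N_i)\,N_t\prod_{B'\in\cB\setminus\{B\}}N_{B'}\prod_{l\notin\bigcup\cB}\ell(N_l).
\]
Here $N_t\le N_j=N_{B\cap T}$. Also $i\notin T$, because $T$ is disjoint from $I$, and so $i\notin\bigcup\cB'$. The right-hand side is therefore at most $\Phi(\cB',\cX)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}

\subsection{Primitive points on cones}
Let $\G=\{(t,\ldots,t):t\in K^*\}$, and let $\cF$ be spanned by forms, so that $Z^\infty(\cF)=Z(\cF)$. Call $x\in Z(\cF)\cap\T$ \emph{primitive} if every subtorus $H'$ with $xH'\subseteq Z(\cF)$ lies in $\G$. Let $b(\cF)$ be the supremum of the $b\ge0$ for which
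\begin{equation}\label{eq:b}
xC_1\cdots C_b\subseteq Z(\cF)
\end{equation}
with some $x\in\T$ and some curves $C_l$, none of which is a coset of $\G$.

\begin{prop}\label{prop:cone}
Assume~\eqref{eq:standard}. Let $\cF$ be spanned by forms, and let $\cX\subseteq Z(\cF)\cap\Gamma^s$ be a finite non-empty set of primitive points. Put $b=\min\{b(\cF),\codim\cF\}$. Then either
\[
\sharp\,\cX\ll N_B(\cX)\,\ell\bigl(N_{[s]}(\cX)\bigr)^b
\]
for some block $B$, or $\sharp\,\cX\ll\prod_{B\in\cB}N_B(\cX)$ for some packing $\cB$ with at least two members.
\end{prop}

\begin{proof}
We repeat the proof of Proposition~\ref{prop:packing}, with the present statement as inductive hypothesis. The larger spaces that occur are spanned by forms, and points remain primitive for them. In particular $H=H(\cF_\cY)=\G$, so every non-empty packing is adapted and every singleton is a basis. There are at most $N_{[s]}(\cX)$ points of kind~(1), and $[s]$ is a block.

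In a cell of level $n$, all coordinates are congruent modulo $\Gamma_{n-c}$, and $\Delta(\cY,\{i\})$ is the set of $j$ with $w_j/w_i\notin\Gamma_{n+c}$. The curve in~\eqref{eq:link} has a constant coordinate, so it is not a coset of $\G$. It can be appended to any product~\eqref{eq:b} in $Z(\cF_\cY)$. Hence the exponent belonging to $\cF_\cY$ is at most $b-1$.

In Case~1 we absorb any logarithmic factor by $\ell(N_{[s]}(\cY))^b\ll N_j(\cY)$. The resulting packing $\cB\cup\{A\}$ has at least two members.

Case~2 occurs only if $\sharp\,\cB\ge2$, and it introduces no logarithm.

In Case~3 with $\sharp\,\cB=1$, we take for $\cV$ the smallest of the sets $\pi_l\cX$. It meets $w_i\Gamma_{n-c}$, so~(L) still applies, and we lose one factor $\ell(N_{[s]}(\cX))$.

In Case~3 with $\sharp\,\cB\ge2$, choose $i'\in R\setminus\{i\}$. Since $w_i/w_j\notin\Gamma_{n+c}$, some $t\in\{i,j\}$ lies in $\Delta(\cY,\{i'\})$. Lemma~\ref{lem:sum}(a) then applies to $R_t$ with the basis $\{i'\}$, and no logarithm appears.
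\end{proof}

\subsection{The upper bound for $p>0$}
For $S\subseteq[s]$ with $\sharp\,S>k$, let $b(S)$ be the invariant $b(\cF)$ of the span of the forms $\sum_{i\in S}a_{j,i}X_i^{d_j}$ in the variables $X_i$, $i\in S$. Call a partition $[s]=S_0\sqcup S_1\sqcup\ldots\sqcup S_t$, $t\ge0$, \emph{admissible} if $S_0$ is the possibly empty support of a solution of~\eqref{eq:diag} in $K^s$, and $k+1\le\sharp\,S_l\le2k+1$ for $l\ge1$. Its \emph{weight} is
\begin{equation}\label{eq:weight}
W^{t+\fl{\sharp S_0/(k+1)}}(\log W)^{b(S_1)+\ldots+b(S_t)}.
\end{equation}
The exponent of $W$ is at most $h$. It equals $h$ for $t=0$, and that partition is admissible by Lemma~\ref{lem:support}. We define
\begin{equation}\label{eq:beta}
\beta=\max\bigl(b(S_1)+\ldots+b(S_t)\bigr),
\end{equation}
the maximum being over admissible partitions with $t+\fl{\sharp\,S_0/(k+1)}=h$.

Homogenise~\eqref{eq:diag} with a variable $w_0=1$. Given a solution, partition $\{0,\ldots,s\}$ into minimal non-empty sets on which all $k$ subsums vanish. The restriction $x$ of the solution to a part is primitive for the corresponding forms. Indeed, if $t^\omega x$ is a zero of them for all $t$, then all subsums vanish on each level set of $\omega$, so $\omega$ is constant.

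Fix the partition and apply Proposition~\ref{prop:cone} to each part, now letting constants depend on $\tau$. On the part $S\cup\{0\}$ we have $N_0=1$, and blocks avoiding $0$ have at least $k+1$ elements. This part contributes $O(W^{\fl{\sharp S/(k+1)}})$. Any other part $S$ has $\sharp\,S\ge k+1$. It contributes $O(W(\log W)^{b(S)})$ if $\sharp\,S\le2k+1$, and $O(W^{\fl{\sharp S/(k+1)}})$ otherwise. Merging the parts of the last type with the part containing $0$, and deleting $0$, gives an admissible partition whose weight bounds the product. Hence $M_\vf(\cW)=O(W^h(\log W)^\beta)$.

\subsection{Frobenius orbits}\label{sec:orbits}
We need two observations for $p>0$.

First, suppose that a variety defined over $\oF$ contains a product $xHC_1\cdots C_t$. Then it contains one with $x$ and the curves defined over $\oF$, with the same $H$ and the same sets $\sigma(C_l)$. We can also keep the condition that no $C_l$ is a coset of $\G$. This is because, for curves of given degrees, all these are first-order conditions, and $\oF$ is an elementary substructure of $K$.

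Second, let the $C_l$ be defined over $\F_q$, and choose $u_l\in C_l(K)\setminus C_l(\oF)$. Then $u_l^{q^n}\in C_l$ for all $n\ge0$. Each $u_l$ has infinite order, and it has infinite order modulo $\G$ if $C_l$ is not a coset of $\G$. So the group generated by the $u_l$ has a homomorphism $\varphi$ to $\Z$ with all $\varphi(u_l)\ne0$. Replace $q$ by a power exceeding $2\max|\varphi(u_l)|$. Expansions in base $q$ with digits in $(-q/2,q/2)$ are unique. Hence, for distinct $n_1,\ldots,n_t$, the product
\begin{equation}\label{eq:orbit}
u_1^{q^{n_1}}\cdots u_t^{q^{n_t}}
\end{equation}
determines the set $\{n_1,\ldots,n_t\}$. If no $C_l$ is a coset of $\G$, the same argument applies to its class modulo $\G$.

\subsection{The lower bounds}
Here constants may depend on the system. We partition the variables and construct solutions on each part, with coordinates in a set of $O(N)$ elements of a fixed finitely generated group. We then take a set $\cW$ with $W\asymp N$ containing all these sets, and multiply the counts.

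By Lemma~\ref{lem:support}, every $S$ with $\sharp\,S>k$ is the support of a solution $x$ of the homogeneous system. If $\gamma\in K^*$ has infinite order, the multiples $\gamma^nx$ give $N$ homogeneous solutions on $S$.

For~(i), take a solution with support of size $\mu$ and divide the other indices into $\fl{(s-\mu)/(k+1)}$ sets of size at least $k+1$. If this number is zero, take instead one solution with support $[s]$. Together with Theorem~\ref{thm:main}, this proves~(i).

For~(ii), we show that every weight~\eqref{eq:weight} is attained. If $\sharp\,S_0\le k$, we use a single solution on $S_0$. Otherwise we divide $S_0$ into $\fl{\sharp\,S_0/(k+1)}$ sets of size at least $k+1$. By Lemma~\ref{lem:support}, the first carries a curve of solutions of~\eqref{eq:diag} defined over $\oF$, and a Frobenius orbit on it gives $N$ solutions. Each of the others carries $N$ homogeneous solutions.

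On $S=S_l$, $l\ge1$, take a product~\eqref{eq:b} over $\oF$ of any finite length $b\le b(S)$, with points $u_1,\ldots,u_b$ as in Section~\ref{sec:orbits}. Let $\gamma_1,\ldots,\gamma_e$ be a basis modulo torsion of an infinite finitely generated group containing the coordinates of $x,u_1,\ldots,u_b$. Consider the box of its elements whose exponents are at most $N^{1/e}$ in absolute value. For a small fixed $\varepsilon>0$ and large $N$, the box contains the coordinates of all the solutions
\[
\gamma\,x\,u_1^{q^{n_1}}\cdots u_b^{q^{n_b}},\qquad 0\le n_1<\ldots<n_b\le\varepsilon\log N,
\]
where the scalar $\gamma$ runs over the box of half the side. These solutions are distinct, and there are $\gg N(\log N)^b$ of them.

Comparison with Theorem~\ref{thm:main} shows that these $b(S)$ are finite and that $\beta\le\rho$. So the exact order is $W^h(\log W)^\beta$. Finally, if $\sharp\,S=k+2$, then the cone of solutions with support $S$ has dimension two, so $b(S)\ge1$. Taking $t=\min\{h-1,\rho\}$ such sets leaves $\fl{\sharp\,S_0/(k+1)}=h-t\ge1$. Hence $\beta\ge t$.

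\section{Proof of Theorem~\ref{thm:all}}

\subsection{Fractional covers}
The following lemma is a standard consequence of the greedy algorithm of Edmonds~\cite{Edm}.

\begin{lem}\label{lem:greedy}
If $\theta\in\R_{\ge0}^s$ satisfies~\eqref{eq:cover} for all subtori $V$ of a torus $H'$, then $\theta$ is coordinatewise at least some convex combination of indicator vectors of bases of $H'$.
\end{lem}

\begin{proof}
Otherwise, by separation, some $\xi\in\R_{\ge0}^s$ satisfies $\sum_i\xi_i\theta_i<\sum_{i\in R}\xi_i$ for all bases $R$. Assume that $\xi_1\le\ldots\le\xi_s$. Let $V_i$ be the identity component of $\{u\in H':u_1=\ldots=u_{i-1}=1\}$. Then $R=\{i:\dim V_{i+1}<\dim V_i\}$ is a basis, and
\[
\sharp\,(R\cap\{i,\ldots,s\})=\dim V_i\le\theta_i+\ldots+\theta_s.
\]
Partial summation gives a contradiction.
\end{proof}

\begin{prop}\label{prop:family}
Assume~\eqref{eq:standard}, and let $\varnothing\ne\cX\subseteq Z(\cF)\cap\Gamma^s$ have $N_i(\cX)\le W$ for all $i$. Then there is a family in $Z(\cF)$ such that, uniformly over its covers $\theta$,
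\[
\sharp\,\cX\ll\ell(W)^{\codim\cF}\prod_{i=1}^sN_i(\cX)^{\theta_i}.
\]
\end{prop}

\begin{proof}
We follow Section~\ref{sec:cells}. Whenever we split $\cX$ into $O(1)$ parts, it suffices to treat the largest. There are at most $\prod_{i\in I}N_i(\cX)$ points of kind~(1), for every basis $I$ of $H$. By Lemma~\ref{lem:greedy}, the family consisting of $\one$ and $H$ serves for them.

By induction, each cell $\cY$ has a family in $Z(\cF_\cY)$ for which the bound holds with $\ell(W)^{\codim\cF-1}$. We multiply its torus by $H(\cF_\cY)$; this only shrinks the set of covers. Put $\cV=\bigcup_i\pi_i\cX$. Let $J$ be the set of $j$ such that the level of $\cY$ is $\cV$-light at the elements of $\pi_j\cY$. Call $\cY$ \emph{tame} if $\Delta(\cY,I)\subseteq J$ for some basis $I$ of $H$. In that case we append the curve from~\eqref{eq:link} to the family. Otherwise we choose $j(I)\in\Delta(\cY,I)\setminus J$ for each basis $I$ of $H$. In both cases we have a family in $Z(\cF)$.

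We may restrict to a set $\fC$ of cells that agree in tameness, in $J$, in the function $j(\cdot)$, in the bases of $H(\cF_\cY)$, and in the inequalities~\eqref{eq:cover} of their families. Let $\theta$ satisfy these inequalities. It remains to prove that
\begin{equation}\label{eq:goal}
\sum_{\cY\in\fC}\prod_iN_i(\cY)^{\theta_i}\ll\ell(W)\prod_iN_i(\cX)^{\theta_i}.
\end{equation}

Suppose that $\fC'\subseteq\fC$ satisfies the hypothesis of Lemma~\ref{lem:sum} with the same $L$ for every basis $R$ of $H(\cF_\cY)$. Write $\theta$ as a convex combination from Lemma~\ref{lem:greedy} plus a non-negative remainder. Applying H\"older's inequality to the combination, and $N_i(\cY)\le N_i(\bigcup\fC')$ to the remainder, we get
\begin{equation}\label{eq:holder}
\sum_{\cY\in\fC'}\prod_iN_i(\cY)^{\theta_i}\ll L\prod_iN_i\Bigl(\bigcup\fC'\Bigr)^{\theta_i}.
\end{equation}

Suppose that the cells are not tame. Each basis $R$ contains a basis $I$ of $H$. The level of $\cY$ is not light at the elements of $\pi_{j(I)}\cY$. So by~(L) it is light at $z^I_{j(I)}(w)$, which is a function of $w\in\cY_R$. Lemma~\ref{lem:sum}(b) allows $L\ll\ell(W)$ for $\fC'=\fC$, and~\eqref{eq:goal} follows.

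Suppose that the cells are tame. Let $N_{i,n}$ be the number of $i$th coordinates occurring in cells of $\fC$ of level $n$. By~\eqref{eq:holder} with $L=1$, the left-hand side of~\eqref{eq:goal} is $\ll\sum_n\prod_iN_{i,n}^{\theta_i}$, summed over the levels that occur. As in Lemma~\ref{lem:sum}(b), only $O(\ell(W))$ levels are light at any element. Hence
\[
\sum_nN_{i,n}\ll\ell(W)N_i(\cX),\qquad i\in J.
\]
The appended curve gives $\sum_{i\in J}\theta_i\ge1$. Choose $0\le\theta'\le\theta$ supported in $J$ with $\sum_i\theta'_i=1$. H\"older's inequality with the weights $\theta'_i$, together with $N_{i,n}\le N_i(\cX)$, yields~\eqref{eq:goal}.
\end{proof}

\subsection{The upper bounds}
Suppose that the coefficients lie in $\oF$. By Section~\ref{sec:orbits}, every family in $Z$ has value at most $\alpha$. Proposition~\ref{prop:family} then gives the uniform bound.

In general we use the Mordell--Lang theorem of Hrushovski~\cite{Hru}. For $\T$ it says that the Zariski closure of $Z\cap\Gamma^s$ in $\T$ is a finite union of translates $yV$, with $V\subseteq\T$ defined over $\oF$. Apply the case just proved to each $V$, with the set $\bigcup_iy_i^{-1}\cW$ in the group generated by $\Gamma$ and the $y_i$. Translation by $y$ turns a family in $V$ into a family in $Z$ with the same curves, so the exponent is at most $\alpha$.

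\subsection{The lower bound}
Take a family of value $\alpha$ with curves over $\oF$. By linear programming duality there are weights $y_V\ge0$, on its curves and on finitely many subtori of its torus, with
\[
\sum_{V:\ i\in\sigma(V)}y_V\le1\quad\text{for all }i,\qquad\sum_Vy_V\dim V=\alpha.
\]
For $V=C_l$, take the points $u_l^{q^n}$ of Section~\ref{sec:orbits} for $\lceil N^{y_V}\rceil$ values of $n$, using disjoint ranges for different $l$. For a subtorus $V$, take the points $\gamma_V^\omega\in V$, where $\omega$ runs over the cocharacters of $V$ with entries at most $N^{y_V}$ in absolute value. Here the $\gamma_V$ are chosen multiplicatively independent modulo the group generated by the coordinates of the $u_l$. This is possible because $K^*$ has infinite rank.

Multiply $x$ by one chosen point from each $V$. The products lie in $Z$. They are distinct, by the independence of the $\gamma_V$ and the property of~\eqref{eq:orbit}, so there are $\gg N^\alpha$ of them. Their $i$th coordinates lie in a fixed finitely generated group and take $\ll\prod_{V:\,i\in\sigma(V)}N^{y_V}\le N$ values. This completes the proof.

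\section{Proof of Theorem~\ref{thm:paucity}}

Apply Lemma~\ref{lem:cosets} to~\eqref{eq:sym}. Cosets of dimension less than $s$ contribute $O(W^{s-1})$. For any other coset $xH$, group the $2s$ indices according to their coordinate characters on $H$. By linear independence of characters, each class satisfies all $k$ equations by itself, and so has at least two elements. As $\dim H\ge s$, there are exactly $s$ classes, each a pair.

Let $\zeta$ be the ratio of the two coordinates in a pair. If they lie on the same side of~\eqref{eq:sym}, then $\zeta^{d_j}=-1$ for all $j$. For coprime exponents this forces $\zeta=-1$ and all $d_j$ odd, which is excluded. So they lie on opposite sides, $\zeta^{d_j}=1$ for all $j$, and $\zeta=1$. Thus the coset contributes nothing to $J(\cW)$.

If the exponents have a common factor, take $\zeta\ne1$ with all $\zeta^{d_j}=1$, a set with $\zeta\cW=\cW$, and the solutions $(w_1,\ldots,w_s;\zeta w_1,w_2,\ldots,w_s)$. If they are all odd, take $\cW=-\cW$ and the solutions $(w_1,-w_1,w_3,\ldots,w_s;w_2,-w_2,w_3,\ldots,w_s)$ with $w_2\ne\pm w_1$.

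\section{Concluding remarks}

\subsection{Tightness of the bounds}\label{sec:tight}
Let $p>0$ and $s>k$. Choose distinct $a_1,\ldots,a_s\in\oF^*$ and consider the system
\[
a_1^{j-1}w_1+\ldots+a_s^{j-1}w_s=0,\qquad j=1,\ldots,k,
\]
which is non-degenerate by Vandermonde's determinant. If $\sharp\,S=k+1+\rho$, then Lagrange interpolation shows that
\[
w_i=\prod_{l=1}^{\rho}(a_i-t_l)\prod_{i'\in S\setminus\{i\}}(a_i-a_{i'})^{-1},\qquad i\in S,
\]
is a solution supported in $S$ for all $t_1,\ldots,t_\rho$. So $b(S)\ge\rho$. Adding $h-1$ parts of size $k+1$, with $S_0=\varnothing$, gives $\beta=\rho$. Hence the power of the logarithm in Theorem~\ref{thm:main} cannot be lowered for any $s$, $k$ or $p$.

Next let $p$ be odd, and let $Z\subseteq K^6$ consist of the points
\[
\bigl(ab,\ bc,\ ca,\ (1-a)(1-b),\ (1-b)(1-c),\ (1-c)(1-a)\bigr).
\]
The parameters $a,b,c$ are affine linear functions of the coordinates, so $Z$ is defined by three quadrics. It contains a product of three curves, one for each parameter, and every index lies in exactly two of the sets $\sigma(C_l)$. Thus $\alpha\ge3/2$. On the other hand, $Z$ contains no torus coset of positive dimension: along a one-parameter coset, $a$ and $1-a$ would be invertible Laurent polynomials, hence constant, and likewise for $b$ and $c$. Also, any three coordinates determine finitely many points of $Z\cap\T$, so every curve of a family has $\sharp\,\sigma(C_l)\ge4$. Therefore $(1/4,\ldots,1/4)$ covers every family, and $\alpha=3/2$.

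\subsection{Open questions}
Theorem~\ref{thm:all} gives the exponent of $W$ for every system, but we have not determined the power of the logarithm in that generality. Is the exact order always $W^\alpha(\log W)^\beta$ for some $\beta$? Also, for the power sum system with $a_{j,i}=1$ and $d_j=j$, we have not evaluated~\eqref{eq:beta} in closed form in the range $h\le\rho$, which contains finitely many $s$ for each $k$. We expect that $b(S)\le1$ for $\sharp\,S\le2k+1$ when $p$ is large.

\end{document}
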